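\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Well-posedness by noise in Musielak--Orlicz spaces]{Stochastic parabolic equations in Musielak--Orlicz spaces with a merely measurable $N$-function: well-posedness by transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

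\begin{abstract}
We study monotone parabolic systems on the torus with Lipschitz multiplicative noise. Their growth is governed by an anisotropic $N$-function $M$ which is only measurable, in time and also in space. For such $M$ the Lavrentiev phenomenon occurs, and solutions of finite energy need not be unique. We prove that an arbitrarily weak Brownian transport noise restores It\^o's formula and well-posedness whenever $M$ grows at most quadratically, and that the quadratic bound is sharp. Every polynomial growth is covered if the noise is a fractional Brownian motion with small Hurst index. For the $p(x)$-Laplacian, the vanishing noise limit selects Zhikov's $H$-solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\diff u-\DIV A(t,x,\nabla u)\diff t=h(u)\diff W+\nabla u\circ\diff B&\text{in }\Omega\times(0,T)\times\T^d,\\
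u(0)=u_0&\text{in }\Omega\times\T^d,
\end{array}\right.
\end{equation}
for a function $u$ with values in $\R^N$. Here $W$ is a cylindrical Wiener process and $h$ is Lipschitz. The process $B$ is a $d$-dimensional Brownian motion, or a fractional one, multiplied by an intensity $\nu$. Thus the last term translates the solution along a random path. The operator $A$ is monotone, and an $N$-function $M$ with conjugate $M^*$ controls it through
\begin{equation}\label{eq:coerc}
M(t,x,\xi)+M^*(t,x,A(t,x,\xi))\le c\,A(t,x,\xi)\cdot\xi+c_0 .
\end{equation}
The model cases are $M=|\xi|^{p(t,x)}$ and the double phase function $M=|\xi|^p+a(t,x)|\xi|^q$.

For $M=|\xi|^p$ and $\nu=0$ well-posedness is classical \cite{KR,LR}. For general $M$ it rests on an energy equality, that is, on testing the equation with the solution. This is justified by mollification, and mollification respects the energy $\int M(t,x,\nabla u)$ only if $M$ is regular enough. Otherwise smooth functions may fail to be dense in the energy space. This is the Lavrentiev phenomenon, found for variable exponents by Zhikov \cite{Z}. It occurs in every range of exponents \cite{BDS}.

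The theory has therefore advanced by weakening the regularity required of $M$. Alkhutov and Zhikov constructed two kinds of solutions, called $W$- and $H$-solutions, for measurable $p(t,x)$ \cite{AZ1}, and proved uniqueness for log-H\"older exponents \cite{AZ2}. Anisotropic $N$-functions satisfying a balance condition in $(t,x)$ are treated in \cite{CGZ,CGSW}, and recent results for double phase problems are in \cite{KKO,KO}. Stochastic equations with log-H\"older exponents were solved in \cite{BVWZ,VZ}. Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} discovered that regularity in time is not needed. Gwiazda, Wo\'znicki, Wr\'oblewska-Kami\'nska and Zimmermann \cite{GWWZ} carried this over to the stochastic Dirichlet problem with $\nu=0$ and isotropic $M$. Their paper is our starting point. Both \cite{BGS} and \cite{GWWZ} keep a balance condition in space. Some condition of this kind is necessary for uniqueness when $\nu=0$, see Theorem \ref{thm:non}(a).

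We show that transport noise makes the spatial condition unnecessary. For Brownian $B$ of any intensity $\nu>0$, problem \eqref{eq:main} is well posed for \emph{every} measurable $N$-function of at most quadratic growth. No balance condition, isotropy or $\Delta_2$-condition is assumed. For the $p(t,x)$-Laplacian with $d\ge2$ and $1<p_-<p_+<\infty$, our results read as follows.
\begin{itemize}
\item Without noise, uniqueness fails for some measurable exponent with values in $[p_-,p_+]$.
\item With Brownian transport noise, uniqueness holds for all measurable exponents with values in $[p_-,p_+]$ if and only if $p_+\le2$.
\item With fractional noise of Hurst index $H<1/2$, it holds for all such exponents if $p_+<2(d+1/H)/(d+2)$.
\item In these ranges, for $p=p(x)$, the solutions converge as $\nu\to0$ to one particular deterministic solution, the $H$-solution.
\end{itemize}

The proof replaces mollification in $x$ by averaging in $\omega$. Since $M$ is deterministic, Jensen's inequality gives
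\[
M\big(t,x,\E[\nabla u(t,x)\,|\,\F_{t-\eps}]\big)\le\E\big[M(t,x,\nabla u(t,x))\,|\,\F_{t-\eps}\big],
\]
however rough $M$ is. On the other hand, the noise makes this conditional expectation equal to a Gaussian mollification of $\nabla u(t-\eps)$, up to a remainder which the flux controls. The mollified gradient is taken at an earlier time, and we have no regularity of $M$ in time. A second averaging, over a random time window, removes the delay.

Well-posedness by this noise goes back to Flandoli, Gubinelli and Priola \cite{FGP} for the linear transport equation. It was obtained for scalar conservation laws by Gess and Maurelli \cite{GM}. Beck and Flandoli \cite{BF} used the additional Laplacian in the equation for the mean to study regularity of parabolic systems. Conditioning on the past of a fractional Brownian motion is a familiar source of smoothing \cite{CG,Le}, and singular lower order terms in the $p$-Laplace equation were regularized by noise in \cite{BW}. To our knowledge, an effect of noise on the Lavrentiev phenomenon has not been observed before.

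Unlike \cite{GWWZ}, we work with periodic boundary conditions, which translations preserve, and we bound $M$ from above by a power. We do not know whether our range of powers is optimal for $H<1/2$.

Section \ref{sec:MO} collects what we need about $N$-functions, and Section \ref{sec:main} contains the assumptions and results. The central approximation result is proved in Section \ref{sec:approx}. It yields It\^o's formula and well-posedness in Section \ref{sec:wp}. Section \ref{sec:non} treats non-uniqueness and the vanishing noise limit. The Appendix contains a form of the monotonicity trick.

\section{Musielak--Orlicz spaces}\label{sec:MO}

Let $\T^d=\R^d/(2\pi\mathbb Z)^d$ and $Q_T=(0,T)\times\T^d$. We refer to \cite{CGSW} for the general theory.

\begin{Def}
A \emph{Young function} is a convex function $m:[0,\infty)\to[0,\infty)$ which vanishes only at $0$, such that $m(s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. An \emph{$N$-function} is a map $M:Q_T\times\R^{N\times d}\to[0,\infty)$ which is measurable in $(t,x)$, even and convex in $\xi$, and satisfies $m_1(|\xi|)\le M(t,x,\xi)\le m_2(|\xi|)$ for two Young functions $m_1,m_2$. Its conjugate is $M^*(t,x,\eta)=\sup_\xi(\xi\cdot\eta-M(t,x,\xi))$.
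\end{Def}

The space $L_M$ consists of the fields $f$ for which $M(t,x,f/\lambda)$ is integrable for some $\lambda>0$. For $M=|\xi|^{p}$ with variable $p$ we write $L^{p(\cdot)}$. We often omit the arguments $(t,x)$. The Fenchel--Young inequality reads
\begin{equation}\label{eq:FY}
|\xi\cdot\eta|\le M(\xi)+M^*(\eta).
\end{equation}
If $M\le C(1+|\xi|^q)$ and $q'=q/(q-1)$, then
\begin{equation}\label{eq:dual}
|\eta|^{q'}\le C'(1+M^*(\eta)).
\end{equation}

\begin{Def}
An \emph{averaging operator with constant $C$} is a positive linear operator $\mathcal T$ on $L^1(\Omega)$ such that $\mathcal T1\le1$ and $\E\,\mathcal TZ\le C\,\E Z$ for all $Z\ge0$.
\end{Def}

Such an operator acts on random fields at each fixed $x$. If $F\ge0$ is convex and $F(0)=0$, then
\begin{equation}\label{eq:jensen}
F(\mathcal TZ)\le\mathcal TF(Z).
\end{equation}
Indeed, $F$ is the supremum of countably many affine functions with nonpositive constant term, and each of them satisfies \eqref{eq:jensen}.

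\section{Notation, assumptions, and the main results}\label{sec:main}

We fix a probability space $(\Omega,\F,P)$ with a normal filtration $(\F_t)$. It carries a $d$-dimensional Brownian motion $\beta$ and real Brownian motions $W_1,W_2,\dots$, which together form a cylindrical $(\F_t)$-Wiener process. We write $\|\cdot\|_r$ for the norm of $L^r(\T^d)$ and $\langle f,g\rangle=\int_{\T^d}f\cdot g\diff x$. For a sequence $g=(g_j)$ we put $\|g\|_2^2=\sum_j\|g_j\|_2^2$ and $g\diff W=\sum_jg_j\diff W_j$.

\subsection{Assumptions}

\begin{Ass}[The transport noise]\label{ass:B}
For some $\nu>0$ and $H\in(0,1/2]$, the process $B$ is the continuous version of
\begin{equation}\label{eq:B}
B_t=\nu\Big(B^0_t+\sqrt{2H}\int_0^t(t-s)^{H-1/2}\diff\beta_s\Big).
\end{equation}
Here $B^0$ is an $\F_0$-measurable continuous path starting at $0$, and $B^0=0$ if $H=1/2$.
\end{Ass}

For $H=1/2$ this means $B=\nu\beta$. Fractional Brownian motion has the form \eqref{eq:B} by the Mandelbrot--Van Ness representation \cite{MVN}.

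\begin{Ass}[The $N$-function]\label{ass:M}
$M$ is a deterministic $N$-function with $M(t,x,\xi)\le C(1+|\xi|^q)$, where
\[
\text{either}\quad H=\tfrac12,\ q=2,\qquad\text{or}\quad H<\tfrac12,\ 2\le q<\frac{2(d+1/H)}{d+2}.
\]
\end{Ass}

\begin{Ass}[The operator]\label{ass:A}
$A:Q_T\times\R^{N\times d}\to\R^{N\times d}$ is a Carath\'eodory function, monotone in $\xi$, which satisfies \eqref{eq:coerc} with constants $c,c_0>0$.
\end{Ass}

By \eqref{eq:coerc} and \eqref{eq:dual}, we have $|A(t,x,\xi)|\le C(1+|\xi|^{q-1})$.

\begin{Ass}[The multiplicative noise]\label{ass:h}
The functions $h_j(\omega,t,x,z)\in\R^N$ are predictable in $(\omega,t)$, jointly with $(x,z)$. There are $L>0$ and $h_*\in L^1(\T^d)$ such that
\[
\sum_j|h_j(\cdot,0)|^2\le h_*(x),\qquad\sum_j|h_j(\cdot,z)-h_j(\cdot,z')|^2\le L|z-z'|^2 .
\]
\end{Ass}

\subsection{Main results}

For a field $f$ we write $\tilde f(t,x)=f(t,x-B_t)$. This change of variables removes the transport term, and we use it to define solutions.

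\begin{Def}\label{def:sol}
A triple $(u,a,g)$ of progressively measurable fields is \emph{admissible} if the following holds almost surely. The path of $u$ is weakly continuous in $L^2(\T^d)$, and $u\in L^1(0,T;W^{1,1}(\T^d))$. For some deterministic $\lambda>0$,
\[
\int_{Q_T}M(\nabla u/\lambda)+M^*(a/\lambda)\diff x\diff t+\int_0^T\|g\|_2^2\diff t<\infty .
\]
Finally, for all $t\in[0,T]$,
\begin{equation}\label{eq:frame}
\tilde u(t)=u(0)+\int_0^t\DIV\tilde a\diff r+\int_0^t\tilde g\diff W\quad\text{in }\mathcal D'(\T^d).
\end{equation}
A \emph{solution} of \eqref{eq:main} is a process $u$ with $u(0)=u_0$ such that $(u,A(\nabla u),h(u))$ is admissible. The same definition is used for $\nu=0$, with $B=0$.
\end{Def}

Let $B=\nu\beta$. The Fourier coefficients of $\tilde u$ are $e^{-in\cdot B_t}\hat u_n(t)$, so It\^o's product rule shows that \eqref{eq:frame} is equivalent to the distributional equation
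\begin{equation}\label{eq:itoform}
\diff u=\big(\DIV a+\tfrac{\nu^2}2\Delta u\big)\diff t+g\diff W+\nu\nabla u\diff\beta .
\end{equation}
This is the usual meaning of the Stratonovich term. The Laplacian in \eqref{eq:itoform} is cancelled by the noise in the energy balance, so it provides no dissipation.

\begin{thm}[It\^o's formula]\label{thm:ito}
Let Assumptions \ref{ass:B} and \ref{ass:M} hold, and let $(u,a,g)$ be admissible. Then almost surely $u\in C([0,T];L^2(\T^d))$, and for all $t\in[0,T]$
\begin{equation}\label{eq:ito}
\|u(t)\|_2^2+2\int_0^t\langle a,\nabla u\rangle\diff r=\|u(0)\|_2^2+\int_0^t\|g\|_2^2\diff r+2\int_0^t\langle u,g\diff W\rangle .
\end{equation}
\end{thm}

\begin{thm}[Well-posedness]\label{thm:wp}
Let Assumptions \ref{ass:B}--\ref{ass:h} hold, and let $u_0\in L^2(\Omega\times\T^d)$ be $\F_0$-measurable. Then \eqref{eq:main} has exactly one solution on the given stochastic basis. It belongs to $L^2(\Omega;C([0,T];L^2(\T^d)))$, it satisfies \eqref{eq:ito} with $a=A(\nabla u)$ and $g=h(u)$, and
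\[
\E\int_{Q_T}M(\nabla u)+M^*(A(\nabla u))\diff x\diff t<\infty .
\]
Solutions $u,u'$ with data $u_0,u_0'$ satisfy
\begin{equation}\label{eq:stab}
\E\|u(t)-u'(t)\|_2^2\le e^{Lt}\,\E\|u_0-u_0'\|_2^2 .
\end{equation}
\end{thm}

The remaining two results concern the case
\begin{equation}\label{eq:px}
N=1,\qquad h=0,\qquad A=|\xi|^{p(x)-2}\xi,\qquad M=|\xi|^{p(x)}/p(x),
\end{equation}
where $p:\T^d\to[p_-,p_+]\subset(1,\infty)$ is measurable and $u_0$ is deterministic. Let
\[
\V=\{z\in L^2\cap W^{1,1}(\T^d):\nabla z\in L^{p(\cdot)}\},
\]
and let $\V_0$ be the closure of $C^\infty(\T^d)$ in $\V$. Both spaces are separable and reflexive.

\begin{thm}[Non-uniqueness]\label{thm:non}
Let $d\ge2$ and $1<p_-<p_+<\infty$. There are a measurable exponent $p$ with values in $[p_-,p_+]$ and $u_0\in L^\infty(\T^d)$ such that \eqref{eq:main}, \eqref{eq:px} has at least two solutions
\begin{enumerate}[label=\textup{(\alph*)}]
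\item for $\nu=0$;
\item for $B=\nu\beta$ with any $\nu>0$, provided $p_+>2$.
\end{enumerate}
\end{thm}

Part (a) is the expected consequence of Zhikov's distinction between $W$- and $H$-solutions. Part (b) shows that the exponent $2$ in Assumption \ref{ass:M} is optimal for Brownian noise.

\begin{thm}[Selection]\label{thm:sel}
Consider \eqref{eq:px} with $u_0\in L^2(\T^d)$, and let $p_+\le q$ with $H,q$ as in Assumption \ref{ass:M}. For $\nu=0$ there is exactly one solution $\bar u$ with $\bar u(t)\in\V_0$ for a.e.\ $t$ (the $H$-solution). The solutions $u^\nu$ given by Theorem \ref{thm:wp} converge to $\bar u$ in $L^2(\Omega\times Q_T)$ as $\nu\to0$.
\end{thm}

\section{Approximation by conditioning}\label{sec:approx}

In this section Assumptions \ref{ass:B} and \ref{ass:M} hold, and $(u,a,g)$ is admissible. Dividing by $\lambda$, we may assume $\lambda=1$. We write $v=\tilde u$.

\subsection{Localization and the approximation result}

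Fix $K>0$. Let $\tau$ be the minimum of $T$ and the infimum of the times $t$ at which
\[
\|u(t)\|_2>K\quad\text{or}\quad\int_0^t\Big(\|g\|_2^2+\int_{\T^d}M(\nabla u)+M^*(a)\diff x\Big)\diff r>K .
\]
The norm $\|u(t)\|_2$ is lower semicontinuous in $t$. Hence $\tau$ is a stopping time, and $\|v(t)\|_2\le K$ on $[0,\tau]$ whenever $\tau>0$.

Put $U=u\one_{[0,\tau)}$ and $V=v\one_{[0,\tau)}$, and set $V(t)=0$ for $t<0$. We also replace $a$ and $g$ by zero outside $(0,\tau]$. Then $U(t,x)=V(t,x+B_t)$ for $t\ge 0$, and for all $t\le T$
\begin{equation}\label{eq:V}
V(t)=\one_{\{\tau>0\}}\big(v(0)\one_{\{0\le t\}}-v(\tau)\one_{\{\tau\le t\}}\big)+\int_0^{t\vee0}\DIV\tilde a\diff r+\int_0^{t\vee0}\tilde g\diff W .
\end{equation}
By \eqref{eq:dual}, almost surely
\begin{equation}\label{eq:loc}
\int_{Q_T}M(\nabla U)+M^*(a)+|a|^{q'}\diff x\diff t+\int_0^T\|g\|_2^2\diff t\le C .
\end{equation}
From now on constants may depend on $K$ and on the data, but not on the parameter $\eps\in(0,1\wedge T)$.

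Let $\gamma_s$ be the centred Gaussian density on $\R^d$ with covariance $s\,\mathrm{Id}$. Let $P_r$ denote convolution with $\gamma_{\nu^2r^{2H}}$. For $0<r\le T$, the usual heat kernel bounds give
\begin{equation}\label{eq:heat}
\|\nabla P_rf\|_q\le Cr^{-\kappa}\|f\|_2,\qquad\|\nabla P_r\DIV F\|_q\le Cr^{-2\kappa}\|F\|_{q'},
\end{equation}
with $\kappa=H(1+\frac d2-\frac dq)$. By Assumption \ref{ass:M}, $\kappa q=1$ if $H=1/2$, and $\kappa q<1$ otherwise.

Put $\ell=\nu\eps^H$, and let $\rho$ be the uniform probability density on the ball $\{|y|\le\ell\}$. We use the mollifier
\[
\Pi_\eps f=\rho*P_\eps f ,
\]
whose kernel is a smooth even probability density.

\begin{prop}\label{prop:key}
For each $\eps$ and a.e.\ $t\in(0,T)$ there is an averaging operator $\mathcal T_{\eps,t}$ with constant $C$ such that
\[
\nabla\Pi_\eps U(t)=\mathcal T_{\eps,t}\nabla U(t)+e_\eps(t),\qquad\big(\E\|e_\eps(t)\|_q^q\big)^{1/q}\le\phi_\eps(t),
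\]
where $\phi_\eps$ is a deterministic function with $\|\phi_\eps\|_{L^q(0,T)}\le C$.
\end{prop}

The proof occupies the rest of the section. We use the notation
\[
G(s)=\nabla P_\eps V(s),\qquad S_{-1}=0,\qquad S_k=2^{k/H}\eps\quad(k\ge0).
\]
Thus $S_0=\eps$ and $\nu^2S_k^{2H}=4^k\ell^2$.

\subsection{Increments of the mollified gradient}

\begin{lem}\label{lem:incr}
For $j\ge0$ let $D_j(t)=\|G(t-S_{j-1})-G(t-S_j)\|_q$ and $d_j(t)=(\E D_j(t)^q)^{1/q}$. Then $\|d_j\|_{L^q(0,T)}\le C2^{j/H}$.
\end{lem}

\begin{proof}
Let $I=(t-S_j,t-S_{j-1}]$. By \eqref{eq:V}, \eqref{eq:heat} and $\kappa\le1/q$,
\[
D_j(t)\le C\eps^{-1/q}\Big(\one_{\{0\in I\}}+\one_{\{\tau\in I\}}+\Big\|\int_I\tilde g\diff W\Big\|_2\Big)+C\eps^{-2/q}\int_I\|a\|_{q'}\diff r .
\]
Each indicator is nonzero on a set of times $t$ of measure at most $S_j$. The Burkholder--Davis--Gundy inequality and \eqref{eq:loc} give
\[
\int_0^T\E\Big\|\int_I\tilde g\diff W\Big\|_2^q\diff t\le C\,\E\int_0^T\Big(\int_I\|g\|_2^2\diff r\Big)^{q/2}\diff t\le CS_j .
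\]
Convolution with $\one_{[0,S_j]}$ maps $L^{q'}(\R)$ to $L^q(\R)$ with norm at most $S_j^{2/q}$, by Young's inequality. We apply this pathwise to the last term and use \eqref{eq:loc}. Altogether $\|d_j\|_{L^q}\le C(S_j/\eps)^{2/q}\le C2^{j/H}$.
\end{proof}

\subsection{The first averaging}

Fix $t$. For $0\le r\le t$ let
\[
\mu(r)=\nu\Big(B^0_t+\sqrt{2H}\int_0^r(t-s)^{H-1/2}\diff\beta_s\Big).
\]
This process is continuous and adapted, and $\mu(t)=B_t$. Its increments after time $r$ are Gaussian and independent of $\F_r$. In particular, $B_t-\mu(r)$ has density $\gamma_{\nu^2(t-r)^{2H}}$. If $S_k\le t$, we write
\[
\mu_k=\mu(t-S_k),\qquad\Delta_k=B_t-\mu_k .
\]
The vector $(\Delta_0,\dots,\Delta_k)$ is independent of $\F_{t-S_k}$. It has the law of a standard Brownian motion observed at the times $\ell^2,4\ell^2,\dots,4^k\ell^2$.

\begin{lem}\label{lem:first}
There is $\varrho\in L^q(0,T)$, independent of $\eps$, such that for a.e.\ $t\ge\eps$ the field
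\[
R(t)=\E[\nabla U(t)\,|\,\F_{t-\eps}]-G(t-\eps,\cdot+\mu_0)
\]
satisfies $(\E\|R(t)\|_q^q)^{1/q}\le\varrho(t)$.
\end{lem}

\begin{proof}
Put $s=t-\eps$. For $n\in\mathbb Z^d$ the process
\[
Z_r=\exp\big(in\cdot\mu(r)-\tfrac12\nu^2|n|^2(t-r)^{2H}\big),\qquad0\le r\le t,
\]
is a bounded continuous martingale driven by $\beta$. It is therefore orthogonal to the stochastic integral in \eqref{eq:V}. The $n$-th Fourier coefficient of $U(t)$ is $Z_t\hat V_n(t)$. We apply the product rule on $[s,t]$ and condition on $\F_s$. The martingale terms vanish, because $Z$ and $\hat V_n$ are bounded and \eqref{eq:loc} holds. Comparing Fourier coefficients, we obtain $R(t)=\E[\nabla z(t)\,|\,\F_s]$ with
\[
z(t)=\int_s^t\big(P_{t-r}\DIV\tilde a(r)\big)(\cdot+\mu(r))\diff r-\one_{\{s<\tau\le t\}}\big(P_{t-\tau}v(\tau)\big)(\cdot+\mu(\tau)).
\]
By Jensen's inequality, it suffices to bound $\|\nabla z(t)\|_q$ by a function of $(\omega,t)$ which does not depend on $\eps$ and is bounded in $L^q(0,T)$ uniformly in $\omega$.

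If $H<1/2$, then \eqref{eq:heat} gives
\[
\|\nabla z(t)\|_q\le C\int_0^t(t-r)^{-2\kappa}\|a(r)\|_{q'}\diff r+C\one_{\{\tau\le t\}}(t-\tau)^{-\kappa}.
\]
Since $\kappa q<1$, we have $r^{-\kappa}\in L^q(0,T)$ and $r^{-2\kappa}\in L^{q/2}(0,T)$. Young's inequality and \eqref{eq:loc} give the required bound.

If $H=1/2$ and $q=2$, then
\[
|n||\hat z_n(t)|\le\int_0^t|n|^2e^{-\nu^2|n|^2(t-r)/2}|\hat a_n(r)|\diff r+\one_{\{0<\tau\le t\}}|n|e^{-\nu^2|n|^2(t-\tau)/2}|\hat v_n(\tau)| .
\]
The $L^2(0,T)$-norm of the right-hand side is at most
\[
2\nu^{-2}\|\hat a_n\|_{L^2(0,T)}+\nu^{-1}\one_{\{\tau>0\}}|\hat v_n(\tau)| .
\]
We square, sum over $n$, and use \eqref{eq:loc} and the bound on $\|v(\tau)\|_2$.
\end{proof}

\subsection{The second averaging}

Lemma \ref{lem:first} produces the mollified gradient at the position $x+\mu_0$, whereas we need it at $x+B_t$. We shall correct the position by changing the noise on an earlier time window. The cost of the change is bounded only if the displacement over that window is not too large, so the window is chosen at random.

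For $k\ge1$ with $S_k\le t$ define the event
\[
E_k=\big\{|\Delta_k|\le(1+\tfrac1k)4^k\ell\big\}.
\]
Let $J$ be the least $k\ge1$ such that either $S_k>t$ or $E_k$ occurs. Below, $\pi_k=C\exp(-2^k/C)$ with a sufficiently large constant $C=C(d)$. The Gaussian tail bound gives $P(E_k^c)\le\pi_k$.

\begin{lem}\label{lem:second}
Let $k\ge1$ and $S_k\le t$. There is a positive linear map $T_k$, from $L^1(\Omega)$ to random variables, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_k1=1$ and $T_kZ=T_k\E[Z\,|\,\F_{t-\eps}]$.
\item $T_k[F(\mu_0)]=(\rho*F)(B_t)$ for every bounded $\F_{t-S_k}\otimes\mathcal B(\R^d)$-measurable random function $F$.
\item $\E[\one_{\{J=k\}}T_kZ]\le\pi_k\,\E Z$ for every $Z\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $Y=\mu_0-\mu_k$ is $\F_{t-\eps}$-measurable and independent of $\F_{t-S_k}$. Its density is $\gamma_{(4^k-1)\ell^2}$. For $Z\in L^1(\Omega)$ write
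\[
\E[Z\,|\,\F_{t-S_k}\vee\sigma(Y)]=\Psi(Y),
\]
where $\Psi$ is an $\F_{t-S_k}\otimes\mathcal B(\R^d)$-measurable random function. It is unique up to $P\otimes\diff y$-null sets and almost surely locally integrable. Define
\[
T_kZ=(\rho*\Psi)(\Delta_k).
\]
Property (i) is immediate. For $Z=F(\mu_0)$ we have $\Psi(y)=F(\mu_k+y)$, which gives (ii).

The event $\{J=k\}$ is determined by $\Delta_1,\dots,\Delta_k$, and these are independent of $\Psi$. Put $w(y)=P(J=k\,|\,\Delta_k=y)$. For $Z\ge0$,
\begin{align*}
\E[\one_{\{J=k\}}T_kZ]&=\iint w(y)\,\gamma_{4^k\ell^2}(y)\,\rho(y-y')\,\E\Psi(y')\diff y\diff y',\\
\E Z&=\int\gamma_{(4^k-1)\ell^2}(y')\,\E\Psi(y')\diff y' .
\end{align*}
In the first integral only points with $|y|\le(1+\frac1k)4^k\ell$ and $|y-y'|\le\ell$ contribute. For such points put $b=4^k$ and $r=|y|/\ell\le2b$. Then
\[
\frac{\gamma_{b\ell^2}(y)}{\gamma_{(b-1)\ell^2}(y')}\le\exp\Big(\frac{(r+1)^2}{2(b-1)}-\frac{r^2}{2b}\Big)=\exp\Big(\frac{r^2}{2b(b-1)}+\frac{2r+1}{2(b-1)}\Big)\le e^6 .
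\]
Hence $\E[\one_{\{J=k\}}T_kZ]\le e^6(\sup w)\,\E Z$. This proves (iii) for $k=1$.

Let $k\ge2$. Then $\{J=k\}\subset E_k\cap E_{k-1}^c$. Given $\Delta_k=y$, the vector $\Delta_{k-1}$ is Gaussian with mean $y/4$ and covariance $\frac34\,4^{k-1}\ell^2\,\mathrm{Id}$. On $E_k$ this mean has length at most $(1+\frac1k)4^{k-1}\ell$. So $E_{k-1}^c$ requires a deviation from the mean of at least $4^{k-1}\ell/(k(k-1))$. Therefore $\sup w\le C\exp(-4^k/(Ck^4))$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
All sums over $k$ below run over the indices $k\ge1$ with $S_k\le t$. Set
\[
\mathcal T_{\eps,t}=\sum_k\one_{\{J=k\}}T_k .
\]
By Lemma \ref{lem:second}, this is an averaging operator with constant $\sum_{k\ge1}\pi_k$.

We have $\nabla\Pi_\eps U(t)=(\rho*G(t))(\cdot+B_t)$. Lemma \ref{lem:second}(i),(ii) and the definition of $R$ give
\[
T_k\nabla U(t)=(\rho*G(t-S_k))(\cdot+B_t)+T_kR_k,
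\]
where
\[
R_k=R(t)+\big(G(t-S_0)-G(t-S_k)\big)(\cdot+\mu_0).
\]
On the event $\{S_J>t\}$ both $\mathcal T_{\eps,t}\nabla U(t)$ and $G(t-S_J)$ vanish. Consequently, on all of $\Omega$,
\begin{equation}\label{eq:e}
e_\eps(t)=\big(\rho*[G(t)-G(t-S_J)]\big)(\cdot+B_t)-\sum_k\one_{\{J=k\}}T_kR_k .
\end{equation}

The $L^q(\T^d)$-norm of the first term in \eqref{eq:e} is at most $\sum_{j\ge0}\one_{\{J\ge j\}}D_j(t)$. For $j\ge2$, the event $\{J\ge j\}$ is empty unless $S_{j-1}\le t$, and in that case it is contained in $E_{j-1}^c$. The event $E_{j-1}^c$ is independent of $\F_{t-S_{j-1}}$, while $D_j(t)$ is $\F_{t-S_{j-1}}$-measurable. Hence
\[
\E\big[\one_{\{J\ge j\}}D_j(t)^q\big]\le\pi_{j-1}\,d_j(t)^q .
\]
For the second term we use $|T_kR_k|^q\le T_k|R_k|^q$ at each $x$, and then Lemma \ref{lem:second}(iii). This gives
\[
\E\big[\one_{\{J=k\}}\|T_kR_k\|_q^q\big]\le\pi_k\,\E\|R_k\|_q^q\le\pi_k\Big(\varrho(t)+\sum_{j=1}^kd_j(t)\Big)^q .
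\]
We may therefore take
\[
\phi_\eps=d_0+d_1+\sum_{j=2}^\infty\pi_{j-1}^{1/q}d_j+\sum_{i=1}^\infty\pi_i^{1/q}\Big(\varrho+\sum_{j=1}^id_j\Big).
\]
The numbers $\pi_j$ decay doubly exponentially, so Lemmas \ref{lem:incr} and \ref{lem:first} give $\|\phi_\eps\|_{L^q(0,T)}\le C$.
\end{proof}

\section{It\^o's formula, existence and uniqueness}\label{sec:wp}

\subsection{Proof of Theorem \ref{thm:ito}}

We keep the notation of Section \ref{sec:approx}. We claim that
\begin{equation}\label{eq:L1}
a\cdot\nabla\Pi_\eps U\to a\cdot\nabla U\quad\text{in }L^1(\Omega\times Q_T)\text{ as }\eps\to0 .
\end{equation}
Since $\nabla U\in L^1(\Omega\times Q_T)$, the convergence holds in measure. By Vitali's theorem it remains to prove equiintegrability.

At fixed $(t,x)$ the function $M(t,x,\cdot)$ does not depend on $\omega$. So \eqref{eq:FY} and \eqref{eq:jensen} give, for every $\Lambda>0$,
\begin{align*}
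|a\cdot\mathcal T_{\eps,t}\nabla U|&\le M^*(a)+\mathcal T_{\eps,t}M(\nabla U)\\
&\le M^*(a)+\Lambda+\mathcal T_{\eps,t}\big(M(\nabla U)-\Lambda\big)_+ .
\end{align*}
Let $\mathcal A\subset\Omega\times Q_T$ be measurable, and let all integrals be taken with respect to $P\otimes\diff t\otimes\diff x$. Proposition \ref{prop:key} and H\"older's inequality yield
\[
\int_{\mathcal A}|a\cdot\nabla\Pi_\eps U|\le\int_{\mathcal A}\big(M^*(a)+\Lambda\big)+C\int_{\Omega\times Q_T}\big(M(\nabla U)-\Lambda\big)_++C\Big(\int_{\mathcal A}|a|^{q'}\Big)^{1/q'} .
\]
The right-hand side does not depend on $\eps$. By \eqref{eq:loc}, it is small if $\Lambda$ is large and then the measure of $\mathcal A$ is small. This proves \eqref{eq:L1}.

By \eqref{eq:frame}, $v$ is a continuous semimartingale in the Hilbert space $W^{-s,2}(\T^d)$ for $s>d/2+1$. On this space $\langle z,\Pi_\eps z\rangle$ is a bounded quadratic form. We apply the classical It\^o formula and use that $\Pi_\eps$ is symmetric and commutes with translations. For $t\le\tau$ we obtain
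\begin{multline*}
\langle u(t),\Pi_\eps u(t)\rangle+2\int_0^t\langle a,\nabla\Pi_\eps U\rangle\diff r\\
=\langle u(0),\Pi_\eps u(0)\rangle+\int_0^t\sum_j\langle g_j,\Pi_\eps g_j\rangle\diff r+2\int_0^t\langle\Pi_\eps u,g\diff W\rangle .
\end{multline*}
As $\eps\to0$, the three integrals converge in probability, uniformly on $[0,\tau]$. This follows from \eqref{eq:L1} for the first one, and from dominated convergence for the other two. The remaining terms converge for every $t$. Thus \eqref{eq:ito} holds on $[0,\tau]$.

Almost surely $\tau=T$ for all large $K$, so \eqref{eq:ito} holds on $[0,T]$. It shows that $\|u(t)\|_2$ is continuous. Together with weak continuity, this gives strong continuity. \qed

\subsection{Proof of Theorem \ref{thm:wp}: uniqueness}

Let $u,u'$ be solutions. By convexity of $M$ and $M^*$, the triple
\[
\big(u-u',\ A(\nabla u)-A(\nabla u'),\ h(u)-h(u')\big)
\]
is admissible. By Theorem \ref{thm:ito}, the monotonicity of $A$ and Assumption \ref{ass:h}, the process $e^{-Lt}\|u(t)-u'(t)\|_2^2$ is bounded above by $\|u_0-u_0'\|_2^2$ plus a continuous local martingale starting at $0$. Localization and Fatou's lemma give \eqref{eq:stab}, and hence uniqueness.

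\subsection{Proof of Theorem \ref{thm:wp}: existence}

Let $\tilde A,\tilde M,\tilde h$ denote the coefficients evaluated at $x-B_t$. For $\delta>0$ consider
\[
\diff v_\delta=\Big(\DIV\big(\tilde A(\nabla v_\delta)+\delta|\nabla v_\delta|^{q-2}\nabla v_\delta\big)-\delta|v_\delta|^{q-2}v_\delta\Big)\diff t+\tilde h(v_\delta)\diff W,\qquad v_\delta(0)=u_0 .
\]
The drift is progressively measurable, hemicontinuous and monotone. It is coercive of order $q$ on $W^{1,q}(\T^d)$ and has growth of order $q-1$. By the Krylov--Rozovskii theorem \cite[Theorem 4.2.4]{LR} there is a unique solution, and it satisfies It\^o's formula. The inequality \eqref{eq:coerc}, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give
\[
\E\sup_t\|v_\delta\|_2^2+\E\int_{Q_T}\tilde M(\nabla v_\delta)+\tilde M^*(\tilde A(\nabla v_\delta))+\delta|\nabla v_\delta|^q+\delta|v_\delta|^q\diff x\diff t\le C .
\]
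By \eqref{eq:dual} and the Dunford--Pettis theorem, along a sequence $\delta\to0$ we have weak convergence on $\Omega\times Q_T$:
\begin{align*}
v_\delta&\rightharpoonup v\ \text{ in }L^2,&\nabla v_\delta&\rightharpoonup\nabla v\ \text{ in }L^1,\\
\tilde A(\nabla v_\delta)&\rightharpoonup\tilde a\ \text{ in }L^{q'},&\tilde h(v_\delta)&\rightharpoonup\tilde g\ \text{ in }L^2(\ell^2).
\end{align*}
The terms $\delta|\nabla v_\delta|^{q-2}\nabla v_\delta$ and $\delta|v_\delta|^{q-2}v_\delta$ tend to $0$ in $L^{q'}$. By Mazur's and Fatou's lemmas,
\[
\E\operatorname*{ess\,sup}_t\|v\|_2^2+\E\int_{Q_T}\tilde M(\nabla v)+\tilde M^*(\tilde a)\diff x\diff t\le C .
\]
The limit satisfies \eqref{eq:frame} with $\tilde u=v$, and this equation provides a weakly continuous version of $v$. Translating back by $B_t$, we obtain an admissible triple $(u,a,g)$. Theorem \ref{thm:ito} applies to it.

It remains to identify $\tilde a$ and $\tilde g$. Put $\psi(t)=(T-t)e^{-Lt}$ and
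\begin{align*}
I_\delta&=\E\int_0^T\psi\,\big(2\langle\tilde A(\nabla v_\delta),\nabla v_\delta\rangle+L\|v_\delta\|_2^2-\|\tilde h(v_\delta)\|_2^2\big)\diff t,\\
I&=\E\int_0^T\psi\,\big(2\langle\tilde a,\nabla v\rangle+L\|v\|_2^2-\|\tilde g\|_2^2\big)\diff t .
\end{align*}
Apply It\^o's formula to $e^{-Lt}\|v_\delta\|_2^2$ and to $e^{-Lt}\|v\|_2^2$, take expectations, and integrate over $t$. This gives
\[
\E\int_0^Te^{-Lt}\|v_\delta\|_2^2\diff t+I_\delta\le T\,\E\|u_0\|_2^2=\E\int_0^Te^{-Lt}\|v\|_2^2\diff t+I .
\]
Hence $\limsup I_\delta\le I$. For every bounded measurable field $\eta$ on $\Omega\times Q_T$ we have
\[
0\le\E\int_0^T\psi\,\big(2\langle\tilde A(\nabla v_\delta)-\tilde A(\eta),\nabla v_\delta-\eta\rangle+L\|v_\delta-v\|_2^2-\|\tilde h(v_\delta)-\tilde h(v)\|_2^2\big)\diff t .
\]
The right-hand side equals $I_\delta$ plus terms which converge by the weak convergences above. In the limit,
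\[
2\,\E\int_0^T\psi\,\langle\tilde a-\tilde A(\eta),\nabla v-\eta\rangle\diff t\ge\E\int_0^T\psi\,\|\tilde g-\tilde h(v)\|_2^2\diff t .
\]
Lemma \ref{lem:minty} gives $\tilde g=\tilde h(v)$ and $\tilde a=\tilde A(\nabla v)$. So $u$ is a solution with the stated properties. \qed

\section{Non-uniqueness and the vanishing noise limit}\label{sec:non}

Throughout this section we are in the setting \eqref{eq:px}, and $\Phi(z)=\int_{\T^d}M(x,\nabla z)\diff x$. The letter $X$ stands for $\V$ or $\V_0$. We choose increasing finite-dimensional subspaces $X_n$ whose union is dense in $X$, and denote by $\mathsf P_n$ the $L^2$-orthogonal projection onto $X_n$.

\subsection{Identification of limits}

Let $u_n$ be progressively measurable processes with values in $X$ for a.e.\ $(\omega,t)$. Suppose that almost surely
\begin{equation}\label{eq:en}
\|u_n(t)\|_2^2+2\int_0^t\langle A(\nabla u_n),\nabla u_n\rangle\diff r\le\|u_0\|_2^2,\qquad0\le t\le T .
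\end{equation}
After passing to a subsequence, we have $u_n\rightharpoonup u$ in $L^2$, $\nabla u_n\rightharpoonup\nabla u$ in $L^{p(\cdot)}$ and $A(\nabla u_n)\rightharpoonup\chi$ in $L^{p'(\cdot)}$, all on $\Omega\times Q_T$. By Mazur's lemma, $u(t)\in X$ and $\|u(t)\|_2\le\|u_0\|_2$ for a.e.\ $(\omega,t)$.

\begin{lem}\label{lem:limit}
Let $\nu_0\ge0$, and assume $p\ge2$ if $\nu_0>0$. Suppose that for every $\varphi\in X$ and a.e.\ $(\omega,t)$
\begin{equation}\label{eq:X}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle-\int_0^t\big\langle\chi+\tfrac{\nu_0^2}2\nabla u,\nabla\varphi\big\rangle\diff r+\nu_0\sum_{i=1}^d\int_0^t\langle\partial_iu,\varphi\rangle\diff\beta^i .
\end{equation}
Then a version of $u$ solves \eqref{eq:main} with $B=\nu_0\beta$, and $u_n\to u$ in $L^2(\Omega\times Q_T)$.
\end{lem}

\begin{proof}
Terms containing $\nu_0$ are to be omitted if $\nu_0=0$. We take the weakly continuous version of $u$ given by \eqref{eq:X}. For a.e.\ $s$ we may test \eqref{eq:X} on $[s,s+\delta]$ with the $\F_s$-measurable function $u(s)\in X$. After integration over $s\in(0,t)$, with $t+\delta<T$, this gives
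\begin{multline*}
\frac1\delta\int_t^{t+\delta}\E\|u\|_2^2\diff s-\frac1\delta\int_0^\delta\E\|u\|_2^2\diff s
=\frac1\delta\,\E\int_0^t\|u(s+\delta)-u(s)\|_2^2\diff s\\
-2\,\E\int_0^t\Big\langle\frac1\delta\int_s^{s+\delta}\big(\chi+\tfrac{\nu_0^2}2\nabla u\big)\diff r,\nabla u(s)\Big\rangle\diff s .
\end{multline*}
Let $\delta\to0$. The time averages in the last term converge in $L^{p'(\cdot)}$, since $p$ does not depend on $t$.

The process $\mathsf P_nu$ is a continuous semimartingale. So $\delta^{-1}\int_0^t\|\mathsf P_n(u(s+\delta)-u(s))\|_2^2\diff s$ converges in probability to its quadratic variation $\nu_0^2\int_0^t\|\mathsf P_n\nabla u\|_2^2\diff s$, see \cite{RV}. We apply Fatou's lemma and let $n\to\infty$. It follows that the first term on the right has lower limit at least $\nu_0^2\,\E\int_0^t\|\nabla u\|_2^2\diff s$.

By weak continuity, $\liminf_{\delta\to0}\delta^{-1}\int_0^\delta\E\|u\|_2^2\diff s\ge\|u_0\|_2^2$. Hence for a.e.\ $t$
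\[
\E\|u(t)\|_2^2+2\,\E\int_0^t\langle\chi,\nabla u\rangle\diff s\ge\|u_0\|_2^2 .
\]
We compare this with \eqref{eq:en} and integrate in $t$:
\begin{equation}\label{eq:comp}
\E\int_0^T\|u_n\|_2^2+2(T-t)\langle A(\nabla u_n),\nabla u_n\rangle\diff t\le\E\int_0^T\|u\|_2^2+2(T-t)\langle\chi,\nabla u\rangle\diff t .
\end{equation}
By lower semicontinuity of the norm and monotonicity of $A$,
\[
\E\int_0^T(T-t)\langle\chi-A(\eta),\nabla u-\eta\rangle\diff t\ge0
\]
for all bounded $\eta$. Lemma \ref{lem:minty} gives $\chi=A(\nabla u)$. Thus $u$ is a solution, by \eqref{eq:itoform}.

Both terms in \eqref{eq:comp} are now convex, and hence weakly lower semicontinuous, functionals. So each of them converges, and $u_n\to u$ strongly in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}

If $p_+>2$, we first replace $p_-$ by $\max(p_-,2)$. Balci, Diening and Surnachev \cite{BDS} construct, for $d\ge2$ and any $1<p_-<p_+<\infty$, a measurable exponent $p:(-1,1)^d\to[p_-,p_+]$ for which smooth functions are not dense in $W^{1,p(\cdot)}((-1,1)^d)$.

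Truncations converge in this space, so some bounded function $w$ lies outside the closure of smooth functions. By even reflection and rescaling we regard $p$ and $w$ as functions on $\T^d$. Then $w\in\V\setminus\V_0$. Indeed, smooth approximations of $w$ in $\V$, composed with a smooth truncation, would converge to $w$ in $W^{1,p(\cdot)}$. Put $u_0=w$.

Let $\nu\ge0$, with $p\ge2$ if $\nu>0$. For $X=\V_0$ and for $X=\V$ consider the Galerkin system in $X_n$: $u_n(0)=\mathsf P_nw$ and
\[
\diff\langle u_n,\varphi\rangle=-\big\langle A(\nabla u_n)+\tfrac{\nu^2}2\nabla u_n,\nabla\varphi\big\rangle\diff t+\nu\sum_i\langle\partial_iu_n,\varphi\rangle\diff\beta^i,\qquad\varphi\in X_n .
\]
Its coefficients are continuous, monotone and weakly coercive, so it has a global solution \cite[Theorem 3.1.1]{LR}. Since $\langle\partial_iu_n,u_n\rangle=0$ and $\|\mathsf P_n\nabla u_n\|_2\le\|\nabla u_n\|_2$, It\^o's formula gives \eqref{eq:en}. The weak limit satisfies \eqref{eq:X} with $\nu_0=\nu$. By Lemma \ref{lem:limit} we obtain a solution with values in $X$.

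It suffices to show that the solution $u$ obtained for $X=\V$ does not take values in $\V_0$. We may choose $X_1\ni w$. It\^o's formula for $\|u_n-w\|_2^2$ and the convexity of $\Phi$ give
\[
\E\int_0^t\Phi(u_n)\diff s\le t\,\Phi(w)+\frac{\nu^2}2\,\E\int_0^t\langle\nabla u_n,\nabla w\rangle\diff s .
\]
If $\nu>0$, then $p'\le p$, and Young's inequality gives $\frac{\nu^2}2\langle\nabla u_n,\nabla w\rangle\le\frac12\Phi(u_n)+C(1+\Phi(w))$. In all cases, lower semicontinuity yields $\E\int_0^t\Phi(u)\diff s\le Ct$.

By Jensen's inequality, the means $w_t=t^{-1}\int_0^t\E u(s)\diff s$ are bounded in $\V$. They converge to $w$ weakly in $L^2$ as $t\to0$, and hence weakly in $\V$. If $u$ took values in $\V_0$ for a.e.\ $(\omega,s)$, then $w_t\in\V_0$. The subspace $\V_0$ is weakly closed, so we would get $w\in\V_0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:sel}}

We first show that the deterministic problem has at most one solution with values in $\V_0$. Let $z$ be the difference of two such solutions and $\chi$ the difference of their fluxes. Extend both by zero to negative times. Functions in $\V_0$ are admissible test functions, so for a.e.\ $s$
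\[
\|z(s+\delta)\|_2^2-\|z(s)\|_2^2=-\int_s^{s+\delta}\langle\chi(r),\nabla z(s)+\nabla z(s+\delta)\rangle\diff r .
\]
Integrate over $s\in(-\delta,t)$, divide by $\delta$, and let $\delta\to0$. For a.e.\ $t$ we get $\|z(t)\|_2^2=-2\int_0^t\langle\chi,\nabla z\rangle\diff r\le0$.

Next we show that $u^\nu(t)\in\V_0$ for a.e.\ $(\omega,t)$ when $\nu>0$. Let $U$ be the localization of $u^\nu$ from Section \ref{sec:approx}. Since $p\le q$, Proposition \ref{prop:key} and \eqref{eq:jensen} show that $\nabla\Pi_\eps U$ is bounded in $L^{p(\cdot)}(\Omega\times Q_T)$. By reflexivity and Mazur's lemma, convex combinations of the smooth functions $\Pi_\eps U(t)$ converge to $U(t)$ in $\V$ for a.e.\ $(\omega,t)$. Letting $K\to\infty$ proves the claim.

Now let $\nu_n\to0$ and $u_n=u^{\nu_n}$. Theorem \ref{thm:ito} gives \eqref{eq:en}. For smooth $\varphi$, equation \eqref{eq:frame} reads
\[
\langle u_n(t),\varphi(\cdot+B_t)\rangle=\langle u_0,\varphi\rangle-\int_0^t\langle A(\nabla u_n),\nabla\varphi(\cdot+B_r)\rangle\diff r .
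\]
By \eqref{eq:B}, $B\to0$ uniformly on $[0,T]$ almost surely as $\nu_n\to0$. So any weak limit satisfies \eqref{eq:X} with $\nu_0=0$ for smooth $\varphi$, and by density for all $\varphi\in\V_0$.

By Lemma \ref{lem:limit} with $X=\V_0$, a subsequence converges in $L^2(\Omega\times Q_T)$. For a.e.\ $\omega$ the limit is a solution of the deterministic problem with values in $\V_0$. Hence $\bar u$ exists and equals this limit. Since $\bar u$ is unique, the whole family converges. \qed

\appendix

\section{The monotonicity trick}

The following variant of \cite[Lemma 2.16]{BGS} was used twice.

\begin{lem}\label{lem:minty}
Let $(Y,\mathfrak m)$ be a finite measure space. Let $A:Y\times\R^n\to\R^n$ be a Carath\'eodory function which is bounded on $Y\times\{|\eta|\le R\}$ for every $R$. Suppose that $\xi$, $\chi$ and $\chi\cdot\xi$ are integrable, that $b\ge0$, and that
\[
\int_Y(\chi-A(\eta))\cdot(\xi-\eta)\diff\mathfrak m\ge b
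\]
for all bounded measurable $\eta$. Then $b=0$ and $\chi=A(\xi)$ almost everywhere.
\end{lem}

\begin{proof}
Take $\eta=\xi\one_{\{|\xi|\le R'\}}+s\varphi\one_{\{|\xi|\le R\}}$, where $\varphi$ is bounded, $s\in\R$ and $R'>R$. The integral over $\{|\xi|>R'\}$ tends to $0$ as $R'\to\infty$. Hence
\[
-s\int_{\{|\xi|\le R\}}(\chi-A(\xi+s\varphi))\cdot\varphi\diff\mathfrak m\ge b .
\]
The choice $s=0$ gives $b=0$. Dividing by $s$ and letting $s\to0$ from both sides gives $\chi=A(\xi)$ on $\{|\xi|\le R\}$.
\end{proof}

\end{document}
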